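\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bareps}{\bar\varepsilon}
\newcommand{\Pe}{\Prob_\varepsilon}
\newcommand{\Ee}{\E_\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
{\large\bfseries A SHORT PROOF OF THE VALIDITY AND EFFICIENCY OF\\[2pt] CONFIDENCE REGIONS FROM SIGN-FLIPPED RESIDUALS}\\[10pt]
Claude. Autonomous unpublished manuscript
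\end{center}

\begin{abstract}
Consider confidence regions for the mean of $n$ sign-symmetric vectors in $\R^K$, with a radius obtained by flipping the signs of the residuals. Zinovev showed that the plain resampled quantile can miss the level, whereas a fixed-point threshold keeps it and is asymptotically equivalent to the ideal threshold. We give a short proof. In growing dimension, the high-dimensional central limit and bootstrap theorems, Gaussian isoperimetry and two anti-concentration theorems are replaced by one lemma, which follows from the triangle and Efron--Stein inequalities. The equivalence then holds for $\log K=o(n^{1/3})$ instead of $\log K=o(n^{1/5})$. In fixed dimension, a direct use of the Berry--Esseen theorem gives the rate $n^{-1/2}$ instead of $\sqrt{\log n/n}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\mu\in\R^K$ be the center of symmetry of observations $Y_1,\dots,Y_n$, and let $\phi$ be a seminorm. We look for a data-dependent radius $t$ such that
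\[ \mathcal C(t)=\{x\in\R^K:\ \phi(\bar Y-x)\le t\} \]
misses $\mu$ with probability at most $\alpha$. If the law of $\phi(\bar Y-\mu)$ were known, we would use its upper $\alpha$-quantile $Q^*_\alpha$, the ideal threshold.

\citet{ABR2010} obtained a valid radius by adding a remainder to a quantile of the sign-flipped residual means, and asked whether the remainder is needed. \citet{Z2026} showed that it cannot simply be dropped, and introduced a threshold $c^*$ that extends a construction of \citet{CCW2015}. His main result is that $c^*$ is valid under sign symmetry alone (his Theorem~4.2) and asymptotically equivalent to $Q^*_\alpha$, both for fixed $K$ (Theorem~7.1) and for growing $K$ (Theorem~7.3). We prove these three theorems in full, together with the counterexample (his Theorem~3.2).

The finite-sample statements are elementary. Our proofs of them condense Zinovev's, and we claim no new idea there. Nearly all the work lies in the asymptotic equivalence. The original proof encloses $c^*$ between resampled quantiles at two levels, compares these with Gaussian quantiles, and controls the latter by Gaussian isoperimetry. For growing $K$, it also needs the Gaussian and bootstrap approximation theorems of \citet{CCKK2022}, Nazarov's inequality, and an anti-concentration inequality that goes back to \citet{OST2022}. Sharper Gaussian approximations have since appeared \citep{CCKK2026,LM2026}, but substituting them would leave the proof resting on a high-dimensional central limit theorem.

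We use none of these tools. For growing $K$, it is enough to know that the sign-flip law has no heavy short interval, has no long gap, and depends little on the sample. Lemma~\ref{lem:cube} proves each property in a few lines, by flipping or deleting one observation at a time. No Gaussian vector appears, and we reach the range $\log K=o(n^{1/3})$ left open in \citet[\S10]{Z2026}. For fixed $K$, we append the mean of the signs to the resampled vector as one more coordinate. The events that define $c^*$ then become convex sets, and the usual Berry--Esseen theorem, which the original proof also uses, applies to them directly.

Several ingredients are borrowed. Obtaining the limiting level by comparison with the exact randomization test is the strategy of \citet[Thm.~2.3]{CCKK2022} and of \citet{Z2026}. The origins of the devices in Lemma~\ref{lem:cube} are given after its statement. All proofs are in the Supplement.

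\section{Notation}\label{sec:notation}

\subsection{Data and symmetry}

We follow the notation of \citet{Z2026}. Let $n\ge2$, $y_t=Y_t-\mu$, $\bar y=\bar Y-\mu$ and $e_t=Y_t-\bar Y$, so that $\sum_te_t=0$.

\begin{assumption}\label{ass:SA}
For each $\eps\in\{\pm1\}^n$, the array $\eps\cdot y=(\eps_ty_t)_{t\le n}$ has the same law as $y=(y_t)_{t\le n}$.
\end{assumption}

For a sign pattern $\eps$, put
\[ \bareps=\frac1n\sum_t\eps_t,\qquad \bar y(\eps)=\frac1n\sum_t\eps_ty_t,\qquad \bar e(\eps)=\frac1n\sum_t\eps_te_t,\qquad E(\eps)=\phi(\bar e(\eps)). \]
Then
\begin{equation}\label{eq:id}
\bar y(\eps)=\bar e(\eps)+\bareps\,\bar y.
\end{equation}
We abbreviate $T=T(\eps)=\sqrt n\,\phi(\bar y(\eps))$ and $T_0=T(\one)=\sqrt n\,\phi(\bar y)$.

\subsection{Sign patterns and quantiles}

The list $\mathcal E$ has $N$ entries. It is either $\{\pm1\}^n$, or $\one$ followed by $N-1$ i.i.d.\ uniform patterns independent of the data. The symbols $\Pe$ and $\Ee$ refer to a uniformly chosen entry $\eps$, with the data and the list fixed, while $\Prob$ and $\E$ average over everything.

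Let $\alpha\in(0,1)$ and $k_\alpha=\lfloor\alpha N\rfloor$. For $v:\mathcal E\to[0,\infty]$, let $q_\alpha\{v\}$ be its $(k_\alpha+1)$th largest value. Equivalently,
\begin{equation}\label{eq:q}
q_\alpha\{v\}\ge w\iff\Pe(v\ge w)>\alpha.
\end{equation}
In particular, $\Pe(v>q_\alpha\{v\})\le\alpha\le\Pe(v\ge q_\alpha\{v\})$.

\subsection{Thresholds and regions}

The raw and ideal thresholds are
\[ t_{\rm raw}=q_\alpha\{E(\eps)\},\qquad Q^*_\alpha=\inf\{z:\ \Prob(\phi(\bar y)>z)\le\alpha\}. \]
The region of the exact sign-flip test and the fixed-point threshold are
\begin{align*}
C_{\rm ex}&=\big\{x:\ \phi(\bar Y-x)\le q_\alpha\{\phi(\bar e(\eps)+\bareps(\bar Y-x))\}\big\},\\
c^*&=\sup\big\{w\ge0:\ w\le q_\alpha\{E(\eps)+|\bareps|\,w\}\big\}.
\end{align*}

\section{Validity under sign symmetry}\label{sec:valid}

A few nonzero observations are enough to make the raw quantile fail.

\begin{theorem}[Zinovev, Theorem 3.2]\label{thm:raw}
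Let $K=1$, $\phi=|\cdot|$, $\mathcal E=\{\pm1\}^n$, $\alpha\in(0,1/2)$ and $m=\lceil\log_2(1/\alpha)\rceil$. Let $y_1,\dots,y_m$ be independent uniform signs and $y_t=0$ for $t>m$. For all sufficiently large $n$,
\[ \Prob(|\bar y|>t_{\rm raw})=2^{1-m}\in(\alpha,2\alpha]. \]
The value $2\alpha$ occurs precisely when $\alpha=2^{-m}$.
\end{theorem}

The fixed-point threshold has no such defect.

\begin{theorem}[Zinovev, Theorem 4.2]\label{thm:valid}
Let Assumption~\ref{ass:SA} hold. For either choice of $\mathcal E$, we have $C_{\rm ex}\subseteq\mathcal C(c^*)$ and
\[ \Prob\big(\phi(\bar y)>c^*\big)\le k_\alpha/N\le\alpha. \]
When $\mathcal E=\{\pm1\}^n$, finiteness of $c^*$ is equivalent to $\alpha\ge2^{1-n}$.
\end{theorem}

\section{Asymptotic efficiency}\label{sec:eff}

In this section $\mathcal E=\{\pm1\}^n$, the level $\alpha\in(0,1)$ is fixed, and $n\to\infty$.

\subsection{Fixed dimension}

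\begin{theorem}\label{thm:fixed}
Fix $K$ and a seminorm $\phi\not\equiv0$. Let the $y_t$ be i.i.d.\ and symmetric, with $\E\|y_1\|_2^4<\infty$ and positive definite covariance $\Sigma$. Then, for every deterministic sequence $\kappa_n\to0$,
\[ \frac{c^*}{Q^*_\alpha}=1+O_P(n^{-1/2})\qquad\text{and}\qquad\Prob\big(\phi(\bar y)>(1+\kappa_n)c^*\big)\to\alpha. \]
\end{theorem}

This contains Theorem~7.1 of \citet{Z2026}, whose rate is $\sqrt{\log n/n}$. His Theorem~7.2 reaches $n^{-1/2}$ by an Edgeworth expansion, for laws with an absolutely continuous component. Neither the expansion nor that assumption is needed for the rate.

\subsection{Growing dimension}\label{sec:HD}

Now let $\phi=\|\cdot\|_\infty$. Both $K$ and the laws of the rows may depend on $n$.

\begin{theorem}\label{thm:HD}
Let the $y_t$ be independent and symmetric. Suppose that, for positive constants $\underline\sigma,\bar\sigma,b$ and all $t$ and $j$,
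\[ \underline\sigma^2\le\frac1n\sum_{i=1}^n\E y_{ij}^2\le\bar\sigma^2,\qquad\E\exp(|y_{tj}|/b)\le2. \]
If $\log K=o(n^{1/3})$, then
\begin{enumerate}[label=(\alph*)]
\item $\Prob(\|\bar y\|_\infty>(1+\kappa_n)c^*)\to\alpha$ for every deterministic sequence with $\kappa_n\log(3K)\to0$;
\item $c^*/Q^*_\alpha\to1$ in probability.
\end{enumerate}
\end{theorem}

Theorem~7.3 of \citet{Z2026} gives (a) with $\kappa_n=0$ in this range, and the other assertions for $\log K=o(n^{1/5})$.

To state the lemma behind the theorem, put $\xi_t=y_t/\sqrt n$, so that $T=\|\sum_t\eps_t\xi_t\|_\infty$, and let
\[ M=\max_{t,j}|\xi_{tj}|,\qquad W=\max_j\sum_t\xi_{tj}^2,\qquad V(\eps)=\min_j\min_{\theta=\pm1}\sum_t(\theta\eps_t\xi_{tj})_+^2. \]

\begin{lemma}\label{lem:cube}
Let $a\in\R$ and $s>0$. Parts (i) and (ii) hold for every data set, and part (iii) holds for independent square-integrable rows.
\begin{enumerate}[label=(\roman*)]
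\item $\Ee\big[V\,\one\{|T-a|\le s\}\big]\le(s+M)\,\Ee T$.
\item $s^2\,\Pe(T\le a)\,\Pe(T\ge a+s)\le4W\,\Pe(a<T<a+s+2M)$.
\item $\Var\big(\Ee(T-a)_+\big)\le\E[MT]$.
\end{enumerate}
\end{lemma}

Under the assumptions of the theorem, $W$ and $1/V$ are bounded in probability and $\E[MT]=O(\log^{3/2}(Kn)/\sqrt n)$, which explains the exponent $1/3$. Part (i) then gives the level, and parts (ii) and (iii) locate the quantile.

Part (i) takes the place of the inequality of \citet{OST2022}, which builds on \citet{Kane2014} and covers general polytopes, whereas we need only the level sets of a norm. Gaussian bounds in terms of the expected maximum appear in \citet{CCK2015}. Our proof starts from the inequality for neighboring vertices of the cube used by \citet{LO1994}. Part (ii) adapts the truncation argument for quantiles in \citet[Ch.~3]{BLM2013}. Part (iii) applies the self-bounding argument for conditional Rademacher averages \citep{BLM2003} to $(T-a)_+$ in place of $T$, so that it controls the whole conditional law and not only its mean. For the mean, \citet{MS2026} extend that argument to exchangeable weights and derive confidence regions.

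\section{Discussion}

The asymptotic equivalence of $c^*$ and $Q^*_\alpha$ in high dimension does not require identifying the law of $T_0$. By symmetry, this law is the average of the sign-flip laws, so a variance bound already shows that the sign-flip law is close to it. Symmetry is essential to this argument, which therefore does not replace Gaussian approximation for general data. We have not treated the further results of \citet{Z2026}, such as the second-order constant $\sqrt{2/\pi}$, studentization, step-down testing and nonexistence below the level $2^{1-n}$.

\clearpage
\appendix
\begin{center}
{\large\bfseries SUPPLEMENT}
\end{center}

\section{Proofs for Section~\ref{sec:valid}}

\subsection*{Technical lemma}

We begin with the usual rank argument for randomization tests; see \citet[Lemma~3.1]{ABR2010} and \citet{HG2018}.

\begin{lemma}\label{lem:rank}
Let $p=\Pe(T\ge T_0)$ and $\omega=\max_a\Pe(T=a)$. Under Assumption~\ref{ass:SA},
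\[ \gamma-\E\omega\le\Prob(p\le\gamma)\le\lfloor\gamma N\rfloor/N,\qquad\gamma\in(0,1). \]
\end{lemma}

\begin{proof}
For an entry $\eta$ of $\mathcal E$, let $p(\eta)=\Pe(T(\eps)\ge T(\eta))$. These $N$ variables have the same law. For the full cube, replacing $y$ by $\eta\cdot y$ turns $p$ into $p(\eta)$. For the random list, replace $y$ by $\tau\cdot y$ with an independent uniform pattern $\tau$. This amounts to multiplying all entries by $\tau$, which makes them i.i.d.

Thus $\Prob(p\le\gamma)=\E\pi$, where $\pi$ is the fraction of entries with $p(\eta)\le\gamma$. If there are such entries, the one with the smallest $T$ has $p(\eta)=\pi$. Hence $\pi\le\gamma$, and $N\pi$ is an integer. Among the other entries, the one with the largest $T$ has $\gamma<p(\eta)\le\pi+\omega$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:raw}}

Here $m\ge2$ and $2^{-m}\le\alpha<2^{1-m}$. Let $s=\sum_ty_t$ and $g=\sum_t\eps_ty_t$. By \eqref{eq:id} and \eqref{eq:q}, we have $|\bar y|>t_{\rm raw}$ exactly when
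\[ \pi:=\Pe\big(|g-\bareps s|\ge|s|\big)\le\alpha. \]
By Hoeffding's inequality, $|\bareps s|<2$ outside a set of patterns of probability at most $\delta_n=2e^{-2n/m^2}$.

If $|s|\le m-2$, every pattern outside this set with $|g|=m$ counts towards $\pi$. So $\pi\ge2^{1-m}-\delta_n>\alpha$ for large $n$.

If $|s|=m$, we may assume that $s=m$. Then $n\bareps=g+D$ with $D=\sum_{t>m}\eps_t$. A pattern outside the exceptional set counts only if $g=m$ and $D\le-m$, or $g=-m$ and $D\ge m$. The variable $D$ takes at most $n$ values and has a mode in $\{0,1\}$, so for large $n$
\[ \pi\le2^{-m}\Pe(|D|\ge m)+\delta_n\le2^{-m}(1-1/n)+\delta_n\le\alpha. \]
The rejection event is therefore $\{|s|=m\}$, which has probability $2^{1-m}$.\qed

\subsection*{Proof of Theorem~\ref{thm:valid}}

Put $r(\eps)=E(\eps)/(1-|\bareps|)$, with $r(\pm\one)=+\infty$. For $w\ge0$, the inequalities $E(\eps)+|\bareps|w\ge w$ and $r(\eps)\ge w$ are equivalent. So \eqref{eq:q} gives Zinovev's closed form
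\begin{equation}\label{eq:closed}
c^*=q_\alpha\{r\}.
\end{equation}
On the full cube $\Pe(r=\infty)=2^{1-n}$, which settles finiteness.

If $x\in C_{\rm ex}$ and $w=\phi(\bar Y-x)$, then more than $\alpha N$ entries satisfy
\[ w\le\phi\big(\bar e(\eps)+\bareps(\bar Y-x)\big)\le E(\eps)+|\bareps|\,w, \]
so $w\le c^*$. This proves the inclusion. By \eqref{eq:id} and \eqref{eq:q}, $\mu\notin C_{\rm ex}$ means $p\le\alpha$, and Lemma~\ref{lem:rank} bounds the probability of this event by $k_\alpha/N$.\qed

\section{Proofs for Section~\ref{sec:eff}}

Write $R=\sqrt n\,r(\eps)$, $c=\sqrt n\,c^*$ and $Q=\sqrt n\,Q^*_\alpha$, and take $n$ so large that $c<\infty$. By \eqref{eq:closed} and the definition of $Q^*_\alpha$,
\begin{equation}\label{eq:quant}
\Pe(R>c)\le\alpha\le\Pe(R\ge c),\qquad\Prob(T_0>Q)\le\alpha\le\Prob(T_0\ge Q).
\end{equation}
By symmetry, $T$ and $T_0$ have the same law under $\Prob$.

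We quote two classical results about independent $X_1,\dots,X_n$. The first, used only for Theorem~\ref{thm:fixed}, is the Berry--Esseen theorem in a fixed dimension $d$ \citep[e.g.][Thm.~1.1]{Bentkus2005}. If the $X_t\in\R^d$ are centered and their sum has an invertible covariance $\Gamma$, then for all convex Borel sets $A$
\begin{equation}\label{eq:BE}
\Big|\Prob\Big(\sum_tX_t\in A\Big)-N(0,\Gamma)(A)\Big|\le C_d\sum_t\E\|\Gamma^{-1/2}X_t\|_2^3.
\end{equation}
The second is the Efron--Stein inequality \citep[Thm.~3.1]{BLM2013}. If $f,f_1,\dots,f_n$ are square-integrable functions of $(X_1,\dots,X_n)$ and $f_t$ does not depend on $X_t$, then
\begin{equation}\label{eq:ES}
\Var f\le\sum_t\E(f-f_t)^2.
\end{equation}

\subsection*{Proof of Theorem~\ref{thm:fixed}}

Let $Z\sim N(0,I_K)$, and let $F$ be the distribution function of $\phi(\Sigma^{1/2}Z)$. This variable is the product of $\|Z\|_2$ and the independent, almost surely positive factor $\phi(\Sigma^{1/2}Z/\|Z\|_2)$. The density of $\log\|Z\|_2$, proportional to $\exp(Ku-e^{2u}/2)$, is bounded, continuous and positive, and convolution preserves these properties. Hence $F$ is continuous, $F^{-1}$ is positive and differentiable on $(0,1)$, and for some constant $C$
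\begin{equation}\label{eq:scale}
0\le F(z)-F((1-u)z)\le Cu,\qquad z,u\ge0.
\end{equation}
(For $u\le1/2$ use the bounded density of the logarithm. For $u>1/2$ the bound is trivial.)

Under $\Pe$, the vector
\[ U=\sqrt n\,(\bar e(\eps),\bareps)=n^{-1/2}\sum_t\eps_t(e_t,1)\in\R^{K+1} \]
has covariance ${\rm diag}(\hat\Sigma,1)$, where $\hat\Sigma=n^{-1}\sum_te_te_t^\top$. For $z\ge0$ and $\eps\ne\pm\one$, the event $R\le z$ says that $U$ lies in the convex set
\[ \{(v,s):\ \phi(v)+z|s|/\sqrt n\le z\}. \]
The moment assumption gives $\hat\Sigma=\Sigma+O_P(n^{-1/2})$ and $n^{-1}\sum_t\|e_t\|_2^3=O_P(1)$, so the error in \eqref{eq:BE} is $O_P(n^{-1/2})$. Replacing $N(0,\hat\Sigma)$ by $N(0,\Sigma)$ costs another $O_P(n^{-1/2})$ in total variation, since near $\Sigma$ the derivative of the normal density in its covariance has an integrable majorant. With $\zeta\sim N(0,1)$, we obtain, uniformly in $z\ge0$,
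\[ \Pe(R\le z)=\E F\big((1-|\zeta|/\sqrt n)z\big)+O_P(n^{-1/2})\stackrel{\eqref{eq:scale}}{=}F(z)+O_P(n^{-1/2}). \]
Also $\Prob(T_0\le z)=F(z)+O(n^{-1/2})$ uniformly, by \eqref{eq:BE}.

By \eqref{eq:quant}, both $F(c)$ and $F(Q)$ are $1-\alpha+O_P(n^{-1/2})$. So both $c$ and $Q$ are $F^{-1}(1-\alpha)+O_P(n^{-1/2})$, which gives the ratio. The rejection probability converges to $\alpha$ by Slutsky's lemma.\qed

\subsection*{Proof of Lemma~\ref{lem:cube}}

Let $S=\sum_t\eps_t\xi_t$. Deleting the $t$th term or flipping its sign turns $T=\|S\|_\infty$ into
\[ T_{-t}=\|S-\eps_t\xi_t\|_\infty\qquad\text{or}\qquad T^t=\|S-2\eps_t\xi_t\|_\infty, \]
where $|T-T_{-t}|\le M$ and $|T-T^t|\le2M$. Summed over $t$, the vectors inside these norms give $(n-1)S$ and $(n-2)S$. The triangle inequality therefore yields
\begin{equation}\label{eq:tri}
\sum_t(T-T_{-t})\le T,\qquad\sum_t(T-T^t)\le2T.
\end{equation}
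For a given $\eps$, choose $j$ and $\theta=\pm1$ with $T=\theta S_j$. Then $T^t-T\ge-2\theta\eps_t\xi_{tj}$ for every $t$, so
\begin{equation}\label{eq:grad}
\sum_t(T^t-T)_+^2\ge4V,\qquad\sum_t(T-T^t)_+^2\le4W.
\end{equation}

\emph{(i).} Let $\psi(z)=\min\{(z-a+s)_+,\,2s+2M\}$. This function is nondecreasing, and $\psi(T^t)-\psi(T)=T^t-T$ whenever $|T-a|\le s$ and $T^t\ge T$. The pair $(T,T^t)$ is exchangeable under $\Pe$, which gives the equality in
\begin{align*}
4\,\Ee\big[V\,\one\{|T-a|\le s\}\big]
&\stackrel{\eqref{eq:grad}}{\le}\sum_t\Ee\big[(\psi(T^t)-\psi(T))\,(T^t-T)_+\big]\\
&\ =\ \sum_t\Ee\big[\psi(T)\,(T-T^t)\big]
\stackrel{\eqref{eq:tri}}{\le}4(s+M)\,\Ee T.
\end{align*}

\emph{(ii).} Now let $\psi(z)=\min\{(z-a)_+,\,s\}$. A variance is half the mean squared difference of two independent copies, so the variance of $f=\psi(T)$ under $\Pe$ is at least the left-hand side of (ii). Apply \eqref{eq:ES} to the signs, with $f_t=\psi(\min\{T,T^t\})$. We have $0\le f-f_t\le(T-T^t)_+$. Moreover, $f>f_t$ forces $T>a$ and $T^t<a+s$, hence $a<T<a+s+2M$. The second bound in \eqref{eq:grad} gives the claim.

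\emph{(iii).} Let $h(z)=(z-a)_+$, $H=\Ee h(T)$ and $H_t=\Ee h(T_{-t})$. The function $h$ is convex, nondecreasing and $1$-Lipschitz, and $T-M\le T_{-t}\le(T+T^t)/2$. Hence $0\le H-H_t\le M$. Also $h(T)-h(T_{-t})\le\one\{T>a\}(T-T_{-t})$, so \eqref{eq:tri} gives $\sum_t(H-H_t)\le\Ee T$. Applying \eqref{eq:ES} to the rows, we get
\[ \Var H\le\E\sum_t(H-H_t)^2\le\E[M\,\Ee T]=\E[MT], \]
as required.\qed

\subsection*{Proof of Theorem~\ref{thm:HD}}

Put $\ell=\log(3K)$, and take $n$ so large that $1\le\ell\le n$.

\emph{Moment bounds.} We first check, by exponential moments and union bounds, that
\begin{equation}\label{eq:mom}
\|M\|_{L^2}=o(\ell^{-1/2}),\qquad\|T\|_{L^2}=O(\ell^{1/2}),\qquad W=O_P(1),\qquad\Prob(V<\underline\sigma^2/4)\to0.
\end{equation}
If $X\ge0$ and $\E e^X\le A$, then $\Prob(X>\log A+z)\le e^{-z}$, so $\|X\|_{L^2}\le\log A+\sqrt2$. For $X=\sqrt nM/b$ we can take $A=2Kn$, and the first bound follows from $\ell=o(n^{1/3})$.

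Next, $\cosh(\lambda z)\le1+\lambda^2(e^{|z|}-1)$ for $|\lambda|\le1$, by the power series. With $\lambda=\sqrt{\ell/n}$, symmetry gives $\E\exp(\pm\sqrt\ell\,\xi_{tj}/b)\le1+\ell/n$. So for $X=\sqrt\ell\,T_0/b$ we can take $A=2Ke^\ell\le e^{2\ell}$, which proves the second bound.

Since $e^z\le1+2z$ on $[0,1]$, we have $\E\exp(\sum_t\min\{\ell\xi_{tj}^2,1\})\le e^{2\ell\bar\sigma^2}$. Thus, for $z>0$,
\[ \Prob(W>2\bar\sigma^2+1+z)\le\Prob(\ell M^2>1)+Ke^{-\ell(1+z)}\le o(1)+e^{-z}. \]

Finally, for fixed $j$ and $\theta$, the independent variables $X_t=(\theta\eps_t\xi_{tj})_+^2$ satisfy $\sum_t\E X_t\ge\underline\sigma^2/2$ and, because $z^4\le24e^{|z|}$, $\sum_t\E X_t^2\le48b^4/n$. Applying $e^{-z}\le1-z+z^2/2$ to $z=\sqrt nX_t$ and using Markov's inequality, we get
\[ \Prob(V<\underline\sigma^2/4)\le2K\exp\big(24b^4-\sqrt n\,\underline\sigma^2/4\big)\to0. \]

\emph{Comparison of $R$ and $T$.} On the event $|\bareps|\le1/2$, identity \eqref{eq:id} gives $|(1-|\bareps|)R-T|\le|\bareps|T_0$, and hence $|R-T|\le2|\bareps|(T+T_0)$. As $\E\bareps^2=1/n$,
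\begin{equation}\label{eq:RT}
R-T=O_P(\sqrt{\ell/n}).
\end{equation}
Below we use that an event with $\Prob$-probability $o(1)$ has $\Pe$-probability $o_P(1)$.

\emph{Proof of (a).} Let $s_n=(|\kappa_n|+n^{-1/2})^{1/2}$, so that $s_n\sqrt\ell\to0$, and let $\omega_n=\sup_a\Pe(|T-a|\le s_n)$. By Lemma~\ref{lem:cube}(i) and \eqref{eq:mom},
\[ \E\omega_n\le\Prob(V<\underline\sigma^2/4)+4\underline\sigma^{-2}\big(s_n+\|M\|_{L^2}\big)\|T\|_{L^2}\to0. \]
Lemma~\ref{lem:rank} now shows that $p=\Pe(T\ge T_0)$ converges in law to the uniform distribution on $[0,1]$.

By \eqref{eq:q}, for large $n$ the event $T_0>(1+\kappa_n)c$ is the event $p'\le\alpha$, where $p'=\Pe((1+\kappa_n)R\ge T_0)$. By \eqref{eq:mom} and \eqref{eq:RT}, $(1+\kappa_n)R-T=O_P(s_n^2\sqrt\ell)=o_P(s_n)$, so
\[ |p'-p|\le\Pe\big(|(1+\kappa_n)R-T|>s_n\big)+\omega_n=o_P(1). \]
Hence $\Prob(p'\le\alpha)\to\alpha$.

\emph{Proof of (b).} Fix $u>0$. We claim that both $c$ and $Q$ are approximate quantiles of $T$ under $\Pe$: there is a nonnegative $\delta_n=o_P(1)$ such that
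\begin{equation}\label{eq:approx}
\Pe(T\ge z+u)\le\alpha+\delta_n,\qquad\Pe(T>z-u)\ge\alpha-\delta_n,\qquad z\in\{c,Q\}.
\end{equation}
For $z=c$, this follows from \eqref{eq:quant}, since $\Pe(|R-T|\ge u)=o_P(1)$. For $z=Q$, consider
\[ \chi_a=\frac{(T-a)_+-(T-a-u)_+}{u},\qquad\one\{T\ge a+u\}\le\chi_a\le\one\{T>a\}. \]
As $\E[MT]\to0$ by \eqref{eq:mom}, Lemma~\ref{lem:cube}(iii) gives $\Ee\chi_a=\E\chi_a+o_P(1)$ for the deterministic choices $a=Q$ and $a=Q-u$. By \eqref{eq:quant}, $\E\chi_Q\le\alpha\le\E\chi_{Q-u}$, and the claim follows.

Suppose that $|c-Q|\ge4u$ and $2M\le u$, and put $a=\min\{c,Q\}+u$. Then \eqref{eq:approx} gives $\Pe(T\ge a)\le\alpha+\delta_n$ and $\Pe(T>a+2u)\ge\alpha-\delta_n$. The interval $[a,a+2u]$ thus has mass at most $2\delta_n$, and Lemma~\ref{lem:cube}(ii) with $s=u$ yields
\[ u^2(1-\alpha-\delta_n)_+(\alpha-\delta_n)_+\le8W\delta_n. \]
In probability, the left-hand side tends to $u^2\alpha(1-\alpha)>0$, while the right-hand side and $M$ tend to zero. So $\Prob(|c-Q|\ge4u)\to0$, that is, $c-Q=o_P(1)$.

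It remains to bound $Q$ away from zero. Apply Lemma~\ref{lem:cube}(i) with $a=0$ to the first column alone. Dropping the other columns can only increase $V$ and decrease $M$ and $T$, so
\[ \E\big[V\,\one\{T\le s\}\big]\le\E\Big[(s+M)\Big|\sum_t\eps_t\xi_{t1}\Big|\Big]\le\big(s+\|M\|_{L^2}\big)\bar\sigma. \]
By \eqref{eq:mom}, $\Prob(T\le s)\le4\bar\sigma s/\underline\sigma^2+o(1)$, which is less than $1-\alpha$ for a small fixed $s>0$ and all large $n$. Then $Q>s$, and $c^*/Q^*_\alpha=c/Q\to1$ in probability.\qed

\end{document}
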